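\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{palatino}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}{Definition}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1:}}{\qed\par\medskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Stab}{\mathsf{Stab}}
\newcommand{\PTF}{\mathsf{PTF}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{Noise Stability is Low-Dimensional: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De, Mossel and Neeman proved that every partition of Gaussian space into $k$ parts
can be replaced by a polynomial threshold function of computably bounded dimension
and degree, at a cost of $\epsilon$ in the measures of the parts and in the noise
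stability. We give a short, self-contained proof of their theorem. The dimension we
obtain is $k$, and the degree is at most $9\ln(9k/\epsilon)/(\epsilon\min\{t,1\})$
at noise rate $t$. The main step is to shift an optimizer by a random amount and
compute the average effect from its Hermite expansion. It uses no limit theorem for
polynomials, no random projection and no regularity theory for the boundaries of the
parts.
\end{abstract}

\section{Introduction}

\paragraph{Noise stability of partitions.}
Equip $\R^n$ with the standard Gaussian measure $\gamma_n$. For $t\ge0$, the
Ornstein-Uhlenbeck operator is
\[
(P_tf)(x)=\int_{\R^n} f\big(e^{-t}x+\sqrt{1-e^{-2t}}\,y\big)\,d\gamma_n(y).
\]
We regard a partition $f:\R^n\to[k]$ as a map into the probability simplex
$\Delta_k\subset\R^k$, with the label $j$ standing for the vertex $\mathbf e_j$.
Then $\E[f]$ lists the measures of the parts, and the \emph{noise stability}
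\[
\Stab_t(f)=\E[\langle f,P_tf\rangle]
\]
is the probability that two $e^{-t}$-correlated Gaussian points get the same label.
Maximizing $\Stab_t(f)$ for a given $\E[f]$ is an isoperimetric problem, with
applications to hardness of approximation and to voting~\cite{KKMO,MOO}.

\paragraph{Two parts and more.}
For $k=2$, Borell~\cite{Borell} showed that a halfspace is optimal, so one dimension
is enough. For $k\ge3$ the optimizers are not known in general. The natural
candidates, the simplex partitions, fail when the measures are unequal~\cite{HMN},
and a recent preprint of Lu~\cite{Lu} shows that for large $k$ they can fail for
equal measures too.

\paragraph{How many dimensions are needed?}
De, Mossel and Neeman~\cite{DMN} proved that one can come within $\epsilon$ of the
optimum with a polynomial threshold function whose dimension and degree are
computable from $t$, $k$ and $\epsilon$. Their proof builds on the regularity lemma
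and central limit theorem for Gaussian polynomials of De and Servedio~\cite{DS}.
Ghazi, Kamath and Raghavendra~\cite{GKR} replaced these tools by a random projection
of low-degree polynomials, and obtained the dimension
$\exp(\mathrm{poly}(k,1/\epsilon,1/(1-e^{-t})))$. Heilman and Tarter~\cite{HT} then
showed that an optimal partition depends on only $k-1$ linear forms. They establish
regularity of its boundary and analyze the second variation of the stability there.

\paragraph{A shorter proof.}
We prove the theorem of~\cite{DMN} in full, in dimension $k$ and with an explicit
degree. The proof is contained in Sections~\ref{sec:dim} and~\ref{sec:ptf}. The only
outside facts it needs are the basic properties of Hermite polynomials and weak
compactness in $L^2$. That so few dimensions suffice was already known
from~\cite{HT}. Our contribution is the argument, together with the degree bound it
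gives. Section~\ref{sec:earlier} says which ideas come from earlier work. We leave
one quantitative point open.

\begin{question}
For fixed $k$ and $t$, can the degree be made polylogarithmic in $1/\epsilon$?
\end{question}

\section{Main theorem and overview of proof technique}

We use the notion of a polynomial threshold function (PTF) from~\cite{DMN}.

\begin{definition}
Given polynomials $p_1,\dots,p_k$ on $\R^n$, the function
$g=\PTF(p_1,\dots,p_k):\R^n\to[k]$ takes the value $j$ at $x$ if $j$ is the only
index with $p_j(x)>0$. If there is no such index, or more than one, it takes the
value $1$. We call $g$ a degree-$d$ PTF if every $p_j$ has degree at most $d$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $k\ge2$, $t>0$ and $0<\epsilon\le1$, and put
\[
n_0=k,\qquad d=\left\lceil\frac{9\ln(9k/\epsilon)}{\epsilon\min\{t,1\}}\right\rceil .
\]
For every $n$ and every measurable $f:\R^n\to\Delta_k$, in particular for every
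partition $f:\R^n\to[k]$, there is a degree-$d$ PTF $g:\R^{n_0}\to[k]$ such that
\begin{enumerate}
\item $\|\E[f]-\E[g]\|_1\le\epsilon$,
\item $\Stab_t(g)\ge\Stab_t(f)-\epsilon$.
\end{enumerate}
\end{theorem}

This is the main theorem of~\cite{DMN} with explicit values of $n_0$ and $d$. (The
case $k=1$ is trivial, and the case $\epsilon>1$ follows from $\epsilon=1$.) The
proof has two steps.

\paragraph{From $n$ variables to $k-1$ variables.}
We replace the constraint on the measures by a quadratic penalty, and let $h$
maximize the penalized stability among $\Delta_k$-valued functions. Now replace the
input $x_i$ of $h$ by $\sqrt{1-s}\,x_i+\sqrt s\,y$, for a Gaussian number $y$ drawn
once and then frozen. The two correlated inputs share $y$, so their $i$th
coordinates become more correlated. If $h$ depends on $x_i$ at all, its stability
therefore rises on average by at least a constant times $s$. If also
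$\E[x_ih]=0$, the penalty rises on average by only $O(s^2)$, which contradicts
maximality. After a rotation, $\E[x_ih]=0$ holds for all but $k-1$ coordinates.

\paragraph{From $k-1$ variables to a PTF.}
We smooth $h$ slightly and spend one more Gaussian variable on sampling a label from
the smoothed function. The label is determined by the signs of $k-1$ functions.
Each is close to a low-degree polynomial because of the smoothing, and each is
rarely near zero because of the new variable. So the polynomials have the right
signs at most points.

\section{Applications}

We record two consequences of the proof. Both are derived in the appendix, and
neither is used for Theorem~\ref{thm:main}. The first is due to Heilman and
Tarter~\cite{HT}, and answers the question in~\cite{DMN} of whether the optimum
stops growing with the dimension.

\begin{corollary}\label{cor:exact}
Let $k\ge2$, $t>0$ and $\mu\in\Delta_k$. There is a partition $h:\R^{k-1}\to[k]$
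with $\E[h]=\mu$ such that $\Stab_t(h)\ge\Stab_t(f)$ for every $n$ and every
measurable $f:\R^n\to\Delta_k$ with $\E[f]=\mu$.
\end{corollary}

The second makes the search for a nearly optimal partition finite, as
in~\cite{DMN}.

\begin{corollary}\label{cor:list}
Given $k$, $t$ and $\epsilon$ as in Theorem~\ref{thm:main}, there is an explicit
finite list of degree-$d$ PTFs on $\R^k$ that contains, for every $f$, a function
$g$ satisfying both conclusions with $2\epsilon$ in place of $\epsilon$.
\end{corollary}

\subsection{Relationship to earlier proofs}\label{sec:earlier}

The closest earlier work is~\cite{HT}. From it we take the plan of improving an
optimizer by a translation that preserves the measures to first order, and the count
showing that such translations form a space of codimension at most $k-1$. This plan
has its roots in Gaussian isoperimetry~\cite{MR,BBJ,MN}, and penalized functionals
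are used in this subject in~\cite{BBJ,Heilman}. The randomly shifted and rescaled
copies of a function that we use are a one-coordinate version of those in Eldan's
proof of Borell's theorem~\cite{Eldan}, where the fluctuation of the measure is
likewise governed by the centroid.

The simplification comes from combining these ideas. Averaged over a Gaussian shift,
the penalized stability is an explicit power series. So we never differentiate the
optimizer or look at its boundary, and we need no Lagrange multipliers. We do not
even need to know that the optimizer is a partition.

In the second step, smoothing and truncating the Hermite expansion is standard and
is done in~\cite{DMN,GKR}. Random thresholds are used in~\cite{DMN},
following~\cite{KNOW,Neeman}, together with the co-area formula and gradient
estimates. We make the threshold a coordinate of the space, and those tools become
unnecessary.

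Some results of these papers are not reproved here, notably the statement
in~\cite{HT} that \emph{every} constrained optimizer is $(k-1)$-dimensional and the
results of~\cite{GKR} on non-interactive simulation. For equal measures,
Corollary~\ref{cor:exact} also appears in~\cite[Theorem~6.1]{Lu}, along with a
compactness statement; we have not compared our argument with the proof given there.

\section{Preliminaries}

Expectations and probabilities are with respect to the standard Gaussian measure.
Let $\cF_n$ be the set of Borel functions $\R^n\to\Delta_k$. Every measurable
$\Delta_k$-valued function agrees almost everywhere with one of these. We write
$\rho=e^{-t}\in(0,1)$.

\paragraph{Hermite expansion.}
The facts in this paragraph can be found in~\cite[Chapter~11]{ODonnell}. The
normalized Hermite polynomials $H_S(x)=\prod_iH_{S_i}(x_i)$, for
$S\in\mathbb Z_{\ge0}^n$, form an orthonormal basis of $L^2(\gamma_n)$. Here
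$H_0=1$, $H_1(x)=x$, and $H_S$ has degree $|S|=\sum_iS_i$. They satisfy
$P_tH_S=e^{-t|S|}H_S$. For $h\in\cF_n$ put
\[
\widehat h(S)=\E[H_Sh]\in\R^k,\qquad w_S=\|\widehat h(S)\|_2^2 .
\]
By Parseval's identity, $\sum_Sw_S\le1$. Suppose that $(X_1,X_1'),\dots,(X_n,X_n')$
are independent pairs of jointly Gaussian standard variables, and that the $i$th
pair has correlation $r_i$. Then, with $0^0=1$,
\begin{equation}\label{eq:mehler}
\E[\langle h(X),h(X')\rangle]=\sum_S w_S\prod_{i=1}^n r_i^{S_i}.
\end{equation}
In particular $\Stab_t(h)=\sum_S\rho^{|S|}w_S\in[0,1]$.

\paragraph{Compactness.}
The set $\cF_n$ is bounded, closed and convex in $L^2(\gamma_n;\R^k)$, so every
sequence in it has a subsequence converging weakly to an element of $\cF_n$. Along
this subsequence every Hermite coefficient converges, and in particular the mean
does. The stability converges too, by dominated convergence, since $w_S\le1$ and
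$\sum_S\rho^{|S|}=(1-\rho)^{-n}<\infty$.

\section{Reduction from arbitrary functions to functions of $k-1$ variables}
\label{sec:dim}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:dim}
For every $f\in\cF_n$ and $\delta>0$ there is $h\in\cF_{k-1}$ with
$\|\E[h]-\E[f]\|_1\le\delta$ and $\Stab_t(h)\ge\Stab_t(f)$.
\end{theorem}

Let $\mu=\E[f]$ and $\lambda=k/\delta^2$, and define
\[
J(h)=\Stab_t(h)-\lambda\,\|\E[h]-\mu\|_2^2\qquad(h\in\cF_n).
\]

\begin{lemma}\label{lem:shift}
If $h$ maximizes $J$ over $\cF_n$ and $\E[x_ih]=0$, then $\widehat h(S)=0$ whenever
$S_i\ge1$.
\end{lemma}

\begin{proof}
Permuting coordinates, we may take $i=1$. Fix $s\in(0,1)$. For $y\in\R$ define
$h^y\in\cF_n$ by
\[
h^y(x)=h\big(\sqrt{1-s}\,x_1+\sqrt s\,y,\;x_2,\dots,x_n\big).
\]
We average both terms of $J(h^y)$ over $y\sim\gamma_1$.

For the stability, evaluate $h^y$ at two $\rho$-correlated points that are
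independent of $y$. The two resulting arguments of $h$ are standard Gaussian
vectors. Their first coordinates have correlation $(1-s)\rho+s=\rho+s(1-\rho)$, and
the others have correlation $\rho$. By~\eqref{eq:mehler} and the inequality
$(\rho+a)^j\ge\rho^j+a\rho^{j-1}$, valid for $a\ge0$ and $j\ge1$,
\begin{equation}\label{eq:gain}
\E_y[\Stab_t(h^y)]=\sum_Sw_S\,\big(\rho+s(1-\rho)\big)^{S_1}\rho^{|S|-S_1}
\ge\Stab_t(h)+sA,
\end{equation}
where
\[
A=(1-\rho)\sum_{S:\,S_1\ge1}\rho^{|S|-1}w_S .
\]

For the penalty, let $m(y)=\E_x[h^y(x)]$, and evaluate $h^y$ at two independent
points instead. Now the first coordinates have correlation $s$ and the others have
correlation $0$. Since $w_{(1,0,\dots,0)}=\|\E[x_1h]\|_2^2=0$,
formula~\eqref{eq:mehler} gives
\[
\E_y\big[\|m(y)\|_2^2\big]=\sum_{j\ge0}s^j\,w_{(j,0,\dots,0)}\le\|\E[h]\|_2^2+s^2 .
\]
Also $\E_y[m(y)]=\E[h]$. Expanding the square, we get
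\begin{equation}\label{eq:loss}
\E_y\big[\|m(y)-\mu\|_2^2\big]\le\|\E[h]-\mu\|_2^2+s^2 .
\end{equation}

By maximality, \eqref{eq:gain} and~\eqref{eq:loss},
\[
J(h)\ge\E_y[J(h^y)]\ge J(h)+sA-\lambda s^2 .
\]
Thus $A\le\lambda s$ for every $s\in(0,1)$. So $A=0$, which is the claim.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:dim}}
By adding unused variables we may assume $n\ge k$. By compactness, $J$ has a
maximizer $h\in\cF_n$. Since $J(h)\ge J(f)=\Stab_t(f)$, we have
$\Stab_t(h)\ge\Stab_t(f)$ and $\lambda\|\E[h]-\mu\|_2^2\le1$. Hence
$\|\E[h]-\mu\|_1\le\sqrt{k/\lambda}=\delta$.

The coordinates of $h$ sum to $1$, so the linear map
$v\mapsto\E[\langle v,x\rangle h(x)]$ sends $\R^n$ into the subspace of $\R^k$ where
the coordinates sum to $0$. Its kernel therefore has dimension at least $n-k+1$.
Rotations of $\R^n$ preserve both the mean and the stability, so we may assume that
$\E[x_ih]=0$ for $i=k,\dots,n$. By Lemma~\ref{lem:shift}, the Hermite expansion of
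$h$ involves only $x_1,\dots,x_{k-1}$. So $h$ agrees almost everywhere with a
function of these variables.
\end{proofof}

\section{Reduction from functions of $k-1$ variables to PTFs}\label{sec:ptf}

It remains to round, at the price of one more variable.

\begin{theorem}\label{thm:ptf}
For every $h\in\cF_{k-1}$ and $0<\delta\le1/3$ there is a PTF $g:\R^k\to[k]$ of
degree at most $3\ln(3k/\delta)/(\delta\min\{t,1\})$ with
\[
\|\E[g]-\E[h]\|_1\le2\delta\qquad\text{and}\qquad\Stab_t(g)\ge\Stab_t(h)-3\delta .
\]
\end{theorem}

The main theorem follows at once.

\begin{proofof}{Theorem~\ref{thm:main}}
Apply Theorem~\ref{thm:dim} and then Theorem~\ref{thm:ptf}, both with
$\delta=\epsilon/3$. The mean moves by at most $\delta+2\delta=\epsilon$, the
stability drops by at most $3\delta=\epsilon$, and the degree is at most $d$.
\end{proofof}

We prove Theorem~\ref{thm:ptf} by way of an intermediate partition $G$. Put
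$s=\delta\min\{t,1\}$ and $u=P_sh\in\cF_{k-1}$, and let $\Phi$ be the standard normal
distribution function. For $(x,z)\in\R^{k-1}\times\R$ and $0\le j\le k$, define
\[
V_j(x,z)=\sum_{i=1}^ju_i(x)-\Phi(z),\qquad G(x,z)=\min\{j:V_j(x,z)>0\}.
\]
We have $V_0\le V_1\le\dots\le V_k$ and $V_0<0<V_k$ everywhere, so $G$ takes values
in $[k]$.

\begin{lemma}\label{lem:sample}
$\E[G]=\E[h]$ and $\Stab_t(G)\ge\Stab_t(h)-\delta$.
\end{lemma}

\begin{proof}
Since $\Phi(z)$ is uniform on $(0,1)$, we have $\E_z[G(x,z)]=u(x)$. Hence
$\E[G]=\E[u]=\E[h]$. Moreover, the Hermite expansion of $u$ consists of those terms
in the expansion of $G$ that do not involve $z$, so $\Stab_t(G)\ge\Stab_t(u)$.
Finally,
\[
\Stab_t(h)-\Stab_t(u)=\sum_Se^{-t|S|}\big(1-e^{-2s|S|}\big)\|\widehat h(S)\|_2^2
\le\sup_{a\ge0}\,2sa\,e^{-ta}=\frac{2s}{et}\le\delta .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:truncate}
There is a PTF $g:\R^k\to[k]$ of degree at most $3\ln(3k/\delta)/s$ with
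$\Pr[g\ne G]\le\delta$.
\end{lemma}

\begin{proof}
Put $\eta=\delta/(3k)$ and $D=3\ln(1/\eta)/(2s)$. For $1\le j\le k-1$, let $q_j$ be
the part of the Hermite expansion of $V_j$ of degree at most $D$. Let $q_0=-1$ and
$q_k=1$, and define
\[
g=\PTF(-q_0q_1,\,-q_1q_2,\,\dots,\,-q_{k-1}q_k).
\]
Its degree is at most $2D$, as required. Consider a point at which $q_jV_j>0$ for
all $1\le j\le k-1$. There $q_j<0$ for $j<G$ and $q_j>0$ for $j\ge G$. So
$-q_{j-1}q_j$ is positive for $j=G$ and for no other $j$, and $g=G$. It thus suffices
to show that $\Pr[q_jV_j\le0]\le3\eta$ for each $1\le j\le k-1$.

Let $\sigma=(\ln2)/2$, and note that $s\le1/3<\sigma$. As $e^{-\sigma}=1/\sqrt2$, we
have $(P_\sigma1_{(0,\infty)})(z)=\Pr_y[z+y>0]=\Phi(z)$. Therefore $V_j=P_sF_j$,
where
\[
F_j(x,z)=\sum_{i=1}^jh_i(x)-\big(P_{\sigma-s}1_{(0,\infty)}\big)(z)\in[-1,1].
\]
It follows that
\begin{equation}\label{eq:tail}
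\E[(V_j-q_j)^2]=\sum_{|S|>D}e^{-2s|S|}\widehat{F_j}(S)^2\le e^{-2sD}=\eta^3 .
\end{equation}
For each fixed $x$, the variable $V_j(x,z)$ is uniform on an interval of length $1$.
Together with Markov's inequality, this gives
\begin{equation}\label{eq:sign}
\Pr[q_jV_j\le0]\le\Pr[\,|V_j|\le\eta\,]+\Pr[\,|V_j-q_j|\ge\eta\,]\le2\eta+\eta ,
\end{equation}
and the lemma follows.
\end{proof}

\begin{proofof}{Theorem~\ref{thm:ptf}}
Take $g$ from Lemma~\ref{lem:truncate}. Then
$\|\E[g]-\E[G]\|_1\le2\Pr[g\ne G]\le2\delta$. With probability at least $1-2\delta$,
the functions $g$ and $G$ agree at both of two $\rho$-correlated points, so
$\Stab_t(g)\ge\Stab_t(G)-2\delta$. Now apply Lemma~\ref{lem:sample}.
\end{proofof}

\appendix

\section{Existence of an optimal partition in dimension $k-1$}

\begin{proofof}{Corollary~\ref{cor:exact}}
By compactness, some $h$ maximizes $\Stab_t$ among the functions in $\cF_{k-1}$ with
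mean $\mu$. Given $f\in\cF_n$ with mean $\mu$, apply Theorem~\ref{thm:dim} with
$\delta\to0$ and pass to a weak limit. The limit lies in $\cF_{k-1}$, has mean $\mu$
and is at least as stable as $f$. Hence $\Stab_t(h)\ge\Stab_t(f)$.

We check that $h$ is almost everywhere a vertex of $\Delta_k$, by the usual convexity
argument. If it is not, there are $i\ne j$, $c>0$ and a set $B$ of positive measure
on which $h_i,h_j\ge c$. Split $B$ into sets $B_+$ and $B_-$ of equal measure, and
let $\psi=c\,(1_{B_+}-1_{B_-})(\mathbf e_i-\mathbf e_j)$. Both $h+\psi$ and $h-\psi$
lie in $\cF_{k-1}$ and have mean $\mu$. The average of their stabilities is
$\Stab_t(h)+\sum_S\rho^{|S|}\|\widehat\psi(S)\|_2^2>\Stab_t(h)$, a contradiction.
\end{proofof}

\section{A finite list of PTFs}

\begin{proofof}{Corollary~\ref{cor:list}}
Let $\delta=\epsilon/3$, and keep the notation of Lemma~\ref{lem:truncate}. Let $N$
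be the number of $S\in\mathbb Z_{\ge0}^k$ with $|S|\le D$, and let
$M=\lceil\sqrt{N/\eta^3}\,\rceil$. The Hermite coefficients of $q_1,\dots,q_{k-1}$
lie in $[-1,1]$, because $|V_j|\le1$. Round each of them toward zero to a multiple of
$1/M$. By orthogonality, this adds at most $N/M^2\le\eta^3$ to the error
in~\eqref{eq:tail}. The bound in~\eqref{eq:sign} becomes $4\eta$, so
$\Pr[g\ne G]\le4\delta/3$. The total error in each conclusion of
Theorem~\ref{thm:main} is then at most $\delta+8\delta/3\le2\epsilon$. The possible
rounded coefficients form a list of size $(2M+1)^{(k-1)N}$ that does not depend on
$f$ or $n$.
\end{proofof}

\end{document}
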